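\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vir}{Vir}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{Lem}[thm]{Lemma}

\title{Fusion of null vectors from an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dub\'edat's fusion theorem. If a partition function satisfies null vector equations of types $(r,s)$ and $(2,1)$ at two boundary points, then, under a growth condition, its leading coefficient as the points collide is smooth and satisfies the equation of type $(r+1,s)$.

The regularity at the collision was originally obtained from nilpotent lifting, Harnack estimates and a stochastic flow. We deduce it from an integration by parts, with a weight chosen between the two indicial roots, followed by H\"ormander's inequality.
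\end{abstract}

\tableofcontents

\section{Introduction}

In the Conformal Field Theory of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, a field of weight $h_{r,s}$ gives rise to a differential equation of order $rs$. When it meets a field of weight $h_{2,1}$, it produces fields of weights $h_{r\pm1,s}$. Partition functions of Schramm-Loewner Evolutions satisfy the second-order equations, so this fusion rule is the natural route to the higher-order ones.

Dub\'edat \cite[Theorem 15]{Dub_fus} made the rule a theorem, on arbitrary bordered surfaces, in the language of Virasoro uniformization \cite{Kont,FriKal,Dub_loc}. One has to show that the partition function has an expansion with smooth coefficients as the two points merge, and then eliminate all coefficients but the first. Most of the work lies in the expansion. In \cite{Dub_fus}, the singular operator is lifted to a nilpotent group following Rothschild and Stein \cite{RothStein}, and uniform Harnack estimates give polynomial bounds on derivatives. These bounds are then improved by means of a Bessel-type stochastic flow and Feynman-Kac representations.

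The elimination has since been extended to $c=1$ and $c=-2$ in \cite{LPR,KLPR}, where it is applied to explicit functions. The recent application \cite{Cai} to conformal loop ensembles relies on Dub\'edat's regularity statement. For the full system of second-order equations in the half-plane, Flores and Kleban \cite{FloKle} obtain collision limits from Green functions and Schauder estimates. We know of no other proof of the expansion in the generality of \cite{Dub_fus}.

Here we prove the fusion theorem in that generality (Theorem \ref{Thm:fus}) with no lifting, no Harnack estimate and no probability. Let $t$ be the distance between the two points and $\theta=t\partial_t$. After a conjugation, the second-order equation takes the form
$$(\theta-\alpha_+)(\theta-\alpha_-)f+tQf=0,\qquad\alpha_-<0<\alpha_+,$$
where $Q$ is of first order in the remaining moduli. The growth condition lets us arrange that $f$ is square integrable for $dt/t$. For this measure the first term is coercive, and $Q$ is antisymmetric up to a bounded operator, so an integration by parts controls $f$ and $\theta f$. In the variable $\rho=\sqrt t$, these are exactly the terms by which the equation differs from a H\"ormander equation with coefficients smooth across $\rho=0$. The ordinary interior estimate therefore applies up to the collision. This is Lemma \ref{Lem:est}, which is the new step.

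The rest of the argument has precedents. Weights between indicial roots are classical for elliptic problems with conical points or edges \cite{Kond,Mazzeo}, and the commutator iteration of Lemma \ref{Lem:tang} is the usual one \cite{Kohn}. The overall plan is Dub\'edat's. So is the idea of Lemma \ref{Lem:alg}, which condenses his Lemma 1, and Section \ref{ssec:normal} is close to his Lemma 9. The residue computation of Lemma \ref{Lem:ward} is the Ward identity of \cite{BPZ}; it streamlines a contour deformation that he also uses.

No result of \cite{Dub_fus} is assumed. Besides the basic properties of Virasoro uniformization and of pseudodifferential operators, we quote two theorems, both of which the original proof also needs: the structure of Verma modules for irrational $\tau$, and H\"ormander's inequality.

Section 2 examines a model equation. Section 3 contains the algebra and Section 4 the analysis. They are combined in Section 5, which ends with the theorem.

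\section{A model equation}

This section serves only as orientation. Fix $\alpha_-<\alpha_+$, set $\nu=\alpha_+-\alpha_-$, and consider for $t>0$ and $p\in\R$ the equation
$$(\theta-\alpha_+)(\theta-\alpha_-)f=t\partial_pf.$$
Its formal solutions with exponent $\alpha_+$ are the Bessel-type series
$$t^{\alpha_+}\sum_{k\geq0}\frac{t^k\,\partial_p^kf_0(p)}{k!\,(\nu+1)\cdots(\nu+k)}.$$
The denominators grow like $(k!)^2$, and this growth drives the elimination in Section 3.

The exponent $\alpha_-$ behaves differently. For $\nu>1$, the function
$$f(t,p)=t^{\alpha_-}p^{\nu-1}e^{-t/p}\,{\bf 1}_{p>0}$$
is a solution, is smooth for $t>0$, and is $O(t^{\alpha_-})$ locally uniformly in $p$. Its leading coefficient $p^{\nu-1}{\bf 1}_{p>0}$ is not smooth. So the growth condition in Lemma \ref{Lem:reg} below cannot be relaxed to $O(t^{\alpha_-})$. The example also shows that the splitting into two smooth Frobenius series, anticipated after Lemma 2 of \cite{Dub_fus}, can fail when only the second-order equation is imposed.

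\section{Algebraic elimination}

\subsection{Singular vectors}

Let $\Vir$ be the Virasoro algebra and $\Vir^-$ the span of the $L_{-n}$, $n\geq1$. For real $\tau\neq0$, put
$$c=13-6(\tau+\tau^{-1}),\qquad h_{r,s}=\frac{(r\tau-s)^2-(\tau-1)^2}{4\tau}.$$
A vector of a module with central charge $c$ is \emph{$h$-highest-weight} if $L_0$ multiplies it by $h$ and the $L_n$, $n>0$, annihilate it. The Verma module $M(c,h)$ is the universal module generated by such a vector $v$; it is free of rank one over ${\mc U}(\Vir^-)$.

For integers $r,s\geq1$, the module $M(c,h_{r,s})$ has a singular vector $\Delta_{r,s}v$. Here $\Delta_{r,s}$ is a linear combination of monomials $L_{-n_1}\cdots L_{-n_i}$ with $n_j\geq 1$ and $n_1+\cdots+n_i=rs$, in which $L_{-1}^{rs}$ has coefficient $1$. For instance $\Delta_{2,1}=L_{-1}^2-\tau L_{-2}$. We use the following case of the Feigin-Fuchs classification \cite{FeiFuc,IohKog}:
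\begin{equation}\label{eq:FF}
\text{if $\tau\notin\Q$, every nonzero submodule of $M(c,h_{r,s})$ contains $\Delta_{r,s}v$.}
\end{equation}

\subsection{Elimination}

Let $W$ be a Virasoro module with central charge $c$, and let $\alpha\in\R$. On formal series $\sum_{k\geq k_0}w_kt^{\alpha+k}$ with coefficients in $W$, define
\begin{equation}\label{eq:Lhat}
\hat L_n=L_n+D_n,\qquad D_n=-t^{n+1}\partial_t-(n+1)h_{2,1}t^n,
\end{equation}
where $L_n$ acts on the coefficients. Substituting $\hat L_n$ for $L_n$ in $\Delta_{r,s}$ gives an operator $\hat\Delta_{r,s}$.

\begin{Lem}\label{Lem:alg}
Suppose that $\tau\notin\Q$ and $\nu=r\tau-s>0$. Let $w=\sum_{k\geq0}w_kt^{\alpha+k}$, where $w_0$ is $h_{r+1,s}$-highest-weight and
\begin{equation}\label{eq:rec}
k(k+\nu)w_k=\tau\sum_{j=1}^kL_{-j}w_{k-j},\qquad k\geq1.
\end{equation}
If $\hat\Delta_{r,s}w=0$, then $\Delta_{r+1,s}w_0=0$.
\end{Lem}

\begin{proof}
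By \eqref{eq:FF}, it is enough to show that the morphism $M(c,h_{r+1,s})\to W$ sending $v$ to $w_0$ is not injective. Suppose that it is. Its image $W_0$ is then free over ${\mc U}(\Vir^-)$, and by \eqref{eq:rec} it contains every $w_k$. Since $[\Vir^-,\Vir^-]$ is spanned by the $L_{-n}$ with $n\geq3$, the assignment $L_{-n}\mapsto\delta_{n,1}$ is a character of $\Vir^-$. Hence there is a linear form $\lambda$ on $W_0$ with
$$\lambda(w_0)=1,\qquad\lambda\circ L_{-n}=\delta_{n,1}\lambda\quad(n\geq1).$$
Set $c_k=\lambda(w_k)$. By \eqref{eq:rec}, $k(k+\nu)c_k=\tau c_{k-1}$. Thus $c_k\neq0$, and $c_{k+j}/c_k=O(k^{-2j})$ for fixed $j$.

Now apply $\lambda$ to $\hat\Delta_{r,s}w=0$. We find that $\sum c_kt^{\alpha+k}$ is annihilated by the operator obtained from $\Delta_{r,s}$ by replacing each $L_{-n}$ with $\delta_{n,1}+D_{-n}$. Expand this operator. The only term without a factor $D_{-n}$ is $1$, which comes from $L_{-1}^{rs}$. A term with $i\geq1$ such factors sends $t^x$ to $t^{x-j}$ times a polynomial in $x$ of degree at most $i$, where $i\leq j\leq rs$. The coefficient of $t^{\alpha+k}$ therefore gives
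$$c_k+\sum_{j=1}^{rs}P_j(k)c_{k+j}=0,$$
with polynomials $P_j$ of degree at most $j$. Dividing by $c_k$ yields $1=O(1/k)$ as $k\to\infty$, a contradiction.
\end{proof}

\section{Frobenius series}

Let $U\subset\R^d$ be open and let $\alpha_-<\alpha_+$ be real. For $(t,p)\in(0,t_0)\times U$, consider
\begin{equation}\label{eq:M}
{\mc M}=(\theta-\alpha_+)(\theta-\alpha_-)+t\big(B(t,p)\cdot\nabla_p+a(t,p)\theta+q(t,p)\big),\qquad\theta=t\partial_t.
\end{equation}
The coefficients $B,a,q$ are real and smooth on $[0,t_0)\times U$. We assume that
\begin{equation}\label{eq:span}
\text{for each $p\in U$, the vectors $\partial_t^kB(0,p)$, $k\geq0$, span $\R^d$.}
\end{equation}
This section is devoted to the following statement.

\begin{Lem}\label{Lem:reg}
Let $f$ be a smooth solution of ${\mc M}f=0$ on $(0,t_0)\times U$. Suppose that, for some $\gamma>\alpha_-$, we have $f=O(t^\gamma)$ as $t\to0$, locally uniformly in $p$. Then $t^{-\alpha_+}f$ extends smoothly to $[0,t_0)\times U$.
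\end{Lem}

We rely on H\"ormander's inequality (\cite{Horm}; see also \cite{Kohn} and \cite[Section 22.2]{Horm3}). Let $X_0,X_1$ be smooth real vector fields near a compact set $K\subset\R^N$. Suppose that they and their iterated brackets span $\R^N$ at every point. Then there are $\eps\in(0,1]$ and $C$ such that
\begin{equation}\label{eq:horm}
\|w\|_{H^\eps}\leq C\big(\|(X_1^2+X_0)w\|_{L^2}+\|w\|_{L^2}\big)
\end{equation}
for all smooth $w$ supported in $K$.

\subsection{Conjugation}

We may take $f$ real. Choose $\beta$ with $\alpha_-<\beta<\min(\gamma,\alpha_+)$, and conjugate ${\mc M}$ by the function $t^\beta\exp(-\frac12\int_0^ta)$. This preserves the form \eqref{eq:M} and the coefficient $B$. It removes $a$, and it subtracts $\beta$ from $\alpha_\pm$ and $\gamma$. So we may assume that $\alpha_-<0<\alpha_+$, that $\gamma>0$, and that
$${\mc M}=I(\theta)+tQ,\qquad I(\theta)=\theta^2+b\theta-\mu,\qquad Q=B\cdot\nabla_p+q,$$
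where $b=-\alpha_+-\alpha_-$ and $\mu=-\alpha_+\alpha_->0$.

We work near a fixed $p_0\in U$. The vector fields
$$X_1=\tfrac12\partial_\rho,\qquad X_0=B(\rho^2,p)\cdot\nabla_p$$
are smooth across $\rho=0$. Bracketing $X_0$ with $X_1$ a total of $2k$ times gives, at $\rho=0$, a nonzero multiple of $\partial_t^kB(0,p)\cdot\nabla_p$. By \eqref{eq:span}, the bracket condition holds at $(0,p_0)$, hence nearby. So \eqref{eq:horm} holds with $K=[-\sqrt{t_1},\sqrt{t_1}]\times\overline V$, for a small $t_1>0$ and a small ball $V$ around $p_0$. We modify $B$ and $q$ away from $[0,t_1]\times\overline V$ so that they are smooth with compact support in $[0,\infty)\times\R^d$.

Let ${\mc H}_\sigma$ be the space of functions on $(0,\infty)\times\R^d$ with finite norm
$$\|u\|_\sigma=\Big(\int_0^\infty\|u(t,\cdot)\|^2_{H^\sigma(\R^d)}\frac{dt}t\Big)^{1/2}.$$
Since $|I(i\omega)|\geq\omega^2+\mu$ for real $\omega$, the Fourier transform in $(\log t,p)$ shows that
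\begin{equation}\label{eq:fourier}
u\in{\mc H}_0\ \text{ and }\ I(\theta)u\in{\mc H}_\sigma\quad\Longrightarrow\quad u,\ \theta u\in{\mc H}_\sigma.
\end{equation}

\subsection{Energy estimate}

Call $u$ \emph{localized} if it is smooth for $t>0$ and vanishes outside a compact subset of $[0,t_1)\times V$.

\begin{Lem}\label{Lem:est}
There is a constant $C$ such that every localized $u\in{\mc H}_1$ with ${\mc M}u\in{\mc H}_0$ satisfies
$$\|tu\|_\eps\leq C\big(\|{\mc M}u\|_0+\|tu\|_0\big).$$
\end{Lem}

\begin{proof}
Assume first that $u$ vanishes for small $t$. In ${\mc H}_0$ the operator $\theta$ is antisymmetric, and the symmetric part of $Q$ is multiplication by the bounded function $q-\frac12\operatorname{div}_pB$. Hence
$$\|\theta u\|_0^2+\mu\|u\|_0^2=\langle tQu-{\mc M}u,u\rangle\leq\big(C\|tu\|_0+\|{\mc M}u\|_0\big)\|u\|_0,$$
and so
\begin{equation}\label{eq:energy}
\|\theta u\|_0+\|u\|_0\leq C\big(\|{\mc M}u\|_0+\|tu\|_0\big).
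\end{equation}
Let $w(\rho,p)=\rho^{3/2}u(\rho^2,p)$ for $\rho>0$, and $w=0$ for $\rho\leq0$. This function is smooth and supported in $K$. With $t=\rho^2$,
\begin{align*}
(X_1^2+X_0)w&=\rho^{-1/2}\big((\theta+\tfrac34)(\theta+\tfrac14)+tB\cdot\nabla_p\big)u\\
&=\rho^{-1/2}\big({\mc M}u+(1-b)\theta u+(\mu+\tfrac3{16}-tq)u\big).
\end{align*}
As $d\rho/\rho=dt/(2t)$, the norm of this expression in $L^2(d\rho\,dp)$ is at most $C(\|{\mc M}u\|_0+\|tu\|_0)$, by \eqref{eq:energy}. Moreover $\|tu\|_0^2=2\|w\|_{L^2}^2$ and $\|tu\|_\eps^2\leq2\|w\|_{H^\eps}^2$. The claim now follows from \eqref{eq:horm}.

In the general case, $I(\theta)u={\mc M}u-tQu\in{\mc H}_0$, so $\theta u\in{\mc H}_0$ by \eqref{eq:fourier}. Let $\eta_n(t)=\eta(nt)$, where $\eta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $[{\mc M},\eta_n]u$ is a combination of $u$ and $\theta u$ whose coefficients are uniformly bounded and supported in $1/n\leq t\leq2/n$. It therefore tends to $0$ in ${\mc H}_0$. Apply the first case to $\eta_nu$ and use Fatou's lemma.
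\end{proof}

\subsection{Tangential derivatives}

By a \emph{cutoff} we mean a product $\chi=\chi_1(t)\chi_2(p)$, where $\chi_1\in C_c^\infty([0,t_1))$ equals $1$ near $0$ and $\chi_2\in C_c^\infty(V)$.

\begin{Lem}\label{Lem:tang}
For every cutoff $\chi$, all the $p$-derivatives of $\chi f$ are bounded.
\end{Lem}

\begin{proof}
The function $u=\chi f$ is localized, and it lies in ${\mc H}_0$ because $\gamma>0$. We show by induction on $\sigma=0,\eps,2\eps,\dots$ that $t\chi f\in{\mc H}_\sigma$ for all cutoffs $\chi$. The case $\sigma=0$ is clear, so assume the claim for some $\sigma$.

Since ${\mc M}f=0$, the function ${\mc M}u$ is the sum of $t\chi_1(B\cdot\nabla_p\chi_2)f$ and a smooth function compactly supported in $(0,t_1)\times V$. The induction hypothesis, applied to a larger cutoff, gives ${\mc M}u\in{\mc H}_\sigma$.

Choose $\zeta\in C_c^\infty(V)$ equal to $1$ on the support of $\chi_2$. For $\delta\in[0,1]$, let $\Lambda_\delta$ be the Fourier multiplier in $p$ with symbol $(1+|\xi|^2)^{\sigma/2}e^{-\delta|\xi|^2}$. These symbols form a bounded set in $S^\sigma_{1,0}$. As $Q$ has order one, the operators $\zeta\Lambda_\delta$ and $[Q,\zeta\Lambda_\delta]$ are bounded from $H^\sigma(\R^d)$ to $L^2(\R^d)$, uniformly in $t$ and $\delta$ \cite[Section 18.1]{Horm3}. For $\delta>0$, the function $\zeta\Lambda_\delta u$ is localized and belongs to ${\mc H}_1$, and
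$${\mc M}(\zeta\Lambda_\delta u)=\zeta\Lambda_\delta{\mc M}u+[Q,\zeta\Lambda_\delta](tu).$$
Lemma \ref{Lem:est} gives
$$\|t\zeta\Lambda_\delta u\|_\eps\leq C_\sigma\big(\|{\mc M}u\|_\sigma+\|tu\|_\sigma\big),$$
with a constant independent of $\delta$. Letting $\delta\to0$, we get $t\zeta\Lambda_0u\in{\mc H}_\eps$. The remainder $t(1-\zeta)\Lambda_0u=[\Lambda_0,\zeta](tu)$ lies in ${\mc H}_1$, because this commutator has order $\sigma-1$. Hence $tu\in{\mc H}_{\sigma+\eps}$, which completes the induction.

It follows that $I(\theta)u={\mc M}u-tQu$ lies in every ${\mc H}_\sigma$. By \eqref{eq:fourier}, so do $u$ and $\theta u$. The Sobolev embedding, first in $\log t$ and then in $p$, finishes the proof.
\end{proof}

\subsection{Normal derivatives}\label{ssec:normal}

\begin{proof}[Proof of Lemma \ref{Lem:reg}]
Set $g=t^{-\alpha_+}f$ and $\nu=\alpha_+-\alpha_-$, so that $\nu>\alpha_+$. We work on a set $(0,t_2]\times V'$, where $V'$ is a ball around $p_0$, on which some cutoff equals $1$. There $g$ and all its $p$-derivatives are $O(t^{-\alpha_+})$, by Lemma \ref{Lem:tang}. The equation reads
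$$\partial_t(t^{\nu+1}\partial_tg)=-t^\nu Qg.$$
The right side is integrable at $t=0$, so $t^{\nu+1}\partial_tg$ has a limit there. This limit is $0$, since otherwise $|g|$ would be of exact order $t^{-\nu}$. Therefore
\begin{equation}\label{eq:int}
\partial_tg(t,p)=-\int_0^1x^\nu(Qg)(xt,p)\,dx.
\end{equation}
Suppose that all $p$-derivatives of $g$ are $O(t^{-m})$, where $0\leq m<\nu$. By \eqref{eq:int} the same is true of $\partial_tg$. Integrating from $t_2$, we may replace $m$ by $\max(m-\frac12,0)$. After finitely many steps we reach $m=0$.

Finally, suppose that $\partial_t^jg$ is bounded together with all its $p$-derivatives for $j\leq k$. Differentiating \eqref{eq:int} $k$ times in $t$ gives the same for $j=k+1$. So all derivatives of $g$ are bounded, and $g$ extends smoothly to $t=0$.
\end{proof}

\section{Fusion}

We first recall the objects that enter the theorem, following \cite[Sections 2.4 and 4]{Dub_loc}. Let $\Sigma$ be a connected bordered surface with a boundary point $X$ and some spectator points, which may carry jets of local coordinates. The Teichm\"uller space of such data is ${\mc T}_1$. Adding a formal local coordinate at $X$ gives $\hat{\mc T}_1$. Adding further a boundary point $Y$ with a formal local coordinate gives $\hat{\mc T}_2$. Smooth functions on these spaces depend locally on jets of finite order only.

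We trivialize the power ${\mc L}^{\otimes c}$ of the determinant bundle by its reference section, which depends on $\Sigma$ alone, and we treat sections as functions. We may add two spectator boundary points on which nothing depends. The marked surfaces then have no automorphisms.

A \emph{framed surface} ${\mf X}=(\Sigma,X,z)$ is one equipped with a true local coordinate $z$ at $X$, real and increasing along the boundary. By reflection, $z$ identifies a neighborhood of $X$ in the double of $\Sigma$ with a disc centered at $0$, which we take free of spectators. For a function $F$ on $\hat{\mc T}_2$ and small $t>0$, we write
$$F({\mf X};t)=F(\Sigma,X,Y,z,z-t),\qquad\text{where }z(Y)=t.$$

Let $\Gamma$ be a circle in the disc, centered on the real axis and avoiding the marked points. Let $v$ be holomorphic near $\Gamma$, with $v(\bar z)=\overline{v(z)}$. Cut along $\Gamma$ and sew back, so that the inner coordinate is the image of the outer one under the flow of $v\partial_z$ at time $\eps$. Marked points inside $\Gamma$, and their coordinates, stay with the inner piece. Set
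$$L_\Gamma(v)F=\frac{d}{d\eps}\Big|_{\eps=0}F-\frac c{12}\Big(\frac1{2\pi i}\oint_\Gamma vS\,dz\Big)F.$$
Here $S(z)$ is the Schwarzian connection of $\Sigma$ in the coordinate $z$; it is holomorphic in the disc and depends smoothly on ${\mf X}$. On $\hat{\mc T}_1$, the generator $L_n$ is $L_\Gamma(-z^{n+1})$ for any circle around $X$. On $\hat{\mc T}_2$, the generators $L_n^X$ and $L_n^Y$ are $L_\Gamma(-z^{n+1})$ and $L_\Gamma(-(z-t)^{n+1})$, for small circles around $X$ and $Y$ respectively. In particular $(L_{-1}^YF)({\mf X};t)=\partial_tF({\mf X};t)$.

We use three standard properties of this construction.
\begin{enumerate}
\item[(a)] The families $(L_n)$, $(L_n^X)$, $(L_n^Y)$ represent $\Vir$ with central charge $c$, and the last two commute. A function is $h$-highest-weight at a point exactly when replacing the coordinate $z$ there by $z'$ multiplies it by $(dz/dz')^h$.
\item[(b)] (Kodaira-Spencer theory and Serre duality.) Cotangent vectors to a Teichm\"uller space are the symmetric meromorphic quadratic differentials on the double whose poles lie at marked points, with order at most $k+1$ at a point carrying a $k$-jet ($k=0$ for a bare point). The value of $\phi(z)dz^2$ on the deformation $(\Gamma,v)$ is $-\frac1{2\pi i}\oint_\Gamma v\phi\,dz$.
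\item[(c)] (Local universal family.) Over a small chart $U\subset\R^d$ of ${\mc T}_1$ there is a smooth family of framed surfaces ${\mf X}_p=(\Sigma_p,X_p,z_p)$ representing $p\in U$. If ${\mf X}=(\Sigma,X,z)$ also represents $p$, then $z_p=\psi(z)$ for a germ $\psi$ with $\psi(0)=0$ and $\psi'(0)>0$. The pair $(p,\psi)$ is smooth along smooth families of framed surfaces. Together with $p$, the Taylor coefficients of $\psi$ are coordinates on $\hat{\mc T}_1$.
\end{enumerate}

Fix integers $r,s\geq1$ with $\nu=r\tau-s>0$, and set
$$\alpha_\pm=h_{r\pm1,s}-h_{r,s}-h_{2,1}=\frac{1-\tau\pm\nu}2,\qquad\text{so that}\qquad(\theta-\alpha_+)(\theta-\alpha_-)=t^2\partial_t^2+\tau t\partial_t-\tau h_{r,s}.$$
From now on $\Gamma$ is a circle centered at $0$ that surrounds both $X$ and $Y$. Sewing along it turns $({\mf X};t)$ into $({\mf X}_\eps;t)$: the framed surface ${\mf X}_\eps$ does not depend on $t$, and $t$ does not move. For this reason we express both Virasoro actions through $\Gamma$. Put
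$$v_t(z)=-\frac z{z-t}=-\sum_{k\geq0}t^kz^{-k}\qquad(z\in\Gamma).$$

\begin{Lem}\label{Lem:ward}
Let $F$ be smooth on $\hat{\mc T}_2$ and $h_{2,1}$-highest-weight at $Y$. Then, at $({\mf X};t)$ and with $D_n$ as in \eqref{eq:Lhat},
\begin{equation}\label{eq:wardX}
L_n^XF=L_\Gamma(-z^{n+1})F+D_nF.
\end{equation}
If $F$ is also $h_{r,s}$-highest-weight at $X$, then
\begin{equation}\label{eq:wardY}
t^2\Delta_{2,1}^YF=(\theta-\alpha_+)(\theta-\alpha_-)F-\tau t\,L_\Gamma(v_t)F.
\end{equation}
\end{Lem}

\begin{proof}
Let $\phi\,dz^2$ represent $dF$ at the given point, as in (b), and put $T(z)=\phi(z)+\frac c{12}S(z)F$. This function is meromorphic in the disc, with poles only at $0$ and $t$. Every operator defined above is given by integrating $-vT/(2\pi i)$ over its circle. Hence $T(z)=\sum_n(L_n^XF)z^{-n-2}$ near $0$, while near $t$
$$T(z)=\frac{h_{2,1}F}{(z-t)^2}+\frac{\partial_tF}{z-t}+L_{-2}^YF+O(z-t).$$
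The residues of $z^{n+1}T$ at $0$ and $t$ are $L_n^XF$ and $-D_nF$, which proves \eqref{eq:wardX}. If $F$ is highest-weight at $X$, the residues of $zT/(z-t)$ at $0$ and $t$ are $-h_{r,s}F/t$ and $tL_{-2}^YF+\partial_tF$. Thus
$$t\,L_\Gamma(v_t)F=t^2L_{-2}^YF+t\partial_tF-h_{r,s}F.$$
Substituting in $\Delta_{2,1}^YF=\partial_t^2F-\tau L_{-2}^YF$ gives \eqref{eq:wardY}.
\end{proof}

We consider functions defined for $(\Sigma,X)$ in an open subset of ${\mc T}_1$ and for $Y$ close to $X$ on its positive side. Growth bounds as $t\to0$ are understood to hold locally uniformly along smooth families of framed surfaces. We say that $F$ \emph{has the expansion} $\sum_{k\geq k_0}F_kt^{\alpha_++k}$ if the $F_k$ are smooth functions on $\hat{\mc T}_1$ and, along every smooth family of framed surfaces, $t^{-\alpha_+-k_0}F({\mf X};t)$ extends smoothly to $t=0$, jointly in $t$ and the parameters, with Taylor series $\sum_{k\geq k_0}F_k({\mf X})t^{k-k_0}$.

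\begin{Lem}\label{Lem:exp}
Let ${\mc Z}$ be smooth, $h_{r,s}$-highest-weight at $X$ and $h_{2,1}$-highest-weight at $Y$. Suppose that $\Delta_{2,1}^Y{\mc Z}=0$ and that ${\mc Z}({\mf X};t)=O(t^\gamma)$ for some $\gamma>\alpha_-$. Then ${\mc Z}$ has an expansion $\sum_{k\geq0}{\mc Z}_kt^{\alpha_++k}$, and ${\mc Z}_0$ is $h_{r+1,s}$-highest-weight.
\end{Lem}

\begin{proof}
In the notation of (c), set $f(t,p)={\mc Z}({\mf X}_p;t)$. By (a),
\begin{equation}\label{eq:cov}
{\mc Z}({\mf X};t)=\psi'(0)^{h_{r,s}}\,\psi'(t)^{h_{2,1}}\,f(\psi(t),p).
\end{equation}
Sew ${\mf X}_p$ along $\Gamma$ with the vector field $v_y$, where $y$ is a real parameter near $0$. This gives a pair $(p_\eps,\psi_\eps)$, smooth in $(\eps,y,p)$, with $\psi_0={\rm id}$. Differentiating \eqref{eq:cov} at $\eps=0$, we get
$$L_\Gamma(v_y){\mc Z}({\mf X}_p;t)=\dot p\cdot\nabla_pf+\frac{\dot\psi(t)}t\,\theta f+\tilde qf.$$
The coefficients $\dot p$, $\dot\psi(t)/t$ and $\tilde q$ are real and smooth in $(t,y,p)$ near $t=y=0$; for the second one we use $\psi_\eps(0)=0$. Now take $y=t$. By \eqref{eq:wardY}, $f$ solves an equation ${\mc M}f=0$ of the form \eqref{eq:M}, with $B=-\tau\dot p$.

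Let us check \eqref{eq:span}. A cotangent vector to ${\mc T}_1$ is a differential $\phi\,dz^2$ with at most a simple pole at $X$. By (b), its value on $B(t,p)$ is
$$-\frac\tau{2\pi i}\sum_{k\geq0}t^k\oint_\Gamma z^{-k}\phi\,dz.$$
If it annihilates every $\partial_t^kB(0,p)$, then all the Laurent coefficients of $\phi$ at $X$ vanish. As the double is connected, $\phi=0$.

Lemma \ref{Lem:reg} now gives $f=t^{\alpha_+}g$, with $g$ smooth up to $t=0$. Then \eqref{eq:cov} becomes
$$t^{-\alpha_+}{\mc Z}({\mf X};t)=\psi'(0)^{h_{r,s}}\,\psi'(t)^{h_{2,1}}\Big(\frac{\psi(t)}t\Big)^{\alpha_+}g(\psi(t),p).$$
The right side is smooth up to $t=0$. Its $k$-th Taylor coefficient ${\mc Z}_k$ is a smooth function of $p$ and of the $(k+1)$-jet of $\psi$. In particular ${\mc Z}_0=\psi'(0)^{h_{r+1,s}}g(0,p)$, which is $h_{r+1,s}$-highest-weight by (a).
\end{proof}

We come to the fusion theorem. The hypothesis in \cite[Theorem 15]{Dub_fus} is the bound $O(t^{\alpha_+-\eps})$ for small $\eps>0$. Since $\alpha_+>\alpha_-$, it implies the one below.

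\begin{Thm}[Dub\'edat]\label{Thm:fus}
Let $\tau\notin\Q$, and let $r,s\geq1$ be integers with $r\tau-s>0$. Let ${\mc Z}$ be a smooth local section of ${\mc L}^{\otimes c}$ over $\hat{\mc T}_2$ that is $h_{r,s}$-highest-weight at $X$ and $h_{2,1}$-highest-weight at $Y$. Suppose that
$$\Delta_{r,s}^X{\mc Z}=0,\qquad\Delta_{2,1}^Y{\mc Z}=0,$$
and that ${\mc Z}({\mf X};t)=O(t^\gamma)$ as $t\to0^+$, for some $\gamma>h_{r-1,s}-h_{r,s}-h_{2,1}$. Then the limit
$${\mc Z}_0({\mf X})=\lim_{t\to0^+}t^{\,h_{r,s}+h_{2,1}-h_{r+1,s}}\,{\mc Z}({\mf X};t)$$
exists and defines a smooth local section over $\hat{\mc T}_1$. This section is $h_{r+1,s}$-highest-weight, and
$$\Delta_{r+1,s}{\mc Z}_0=0.$$
\end{Thm}

\begin{proof}
Lemma \ref{Lem:exp} provides an expansion $w=\sum_{k\geq0}{\mc Z}_kt^{\alpha_++k}$ and proves everything except the last equation. We verify the hypotheses of Lemma \ref{Lem:alg}, taking for $W$ the space of smooth local sections over $\hat{\mc T}_1$.

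Sewing along $\Gamma$ enlarges a smooth family of framed surfaces by the parameter $\eps$, and $\partial_\eps$ commutes with Taylor expansion in $t$. So if $F$ has an expansion, then $L_\Gamma(v)F$ has one too, obtained by applying $L_\Gamma(v)$ to each coefficient.

Take first $v=-z^{n+1}$. If $F$ is $h_{2,1}$-highest-weight at $Y$ and has the expansion $w_F$, then \eqref{eq:wardX} shows that $L_n^XF$ has the expansion $\hat L_nw_F$. By (a), $L_n^XF$ is again $h_{2,1}$-highest-weight at $Y$, so this can be iterated. Hence $\Delta_{r,s}^X{\mc Z}=0$ gives $\hat\Delta_{r,s}w=0$.

Take next $v=v_y$, with $y$ as a further parameter. Then $t^{-\alpha_+}L_\Gamma(v_y){\mc Z}({\mf X};t)$ is smooth in $(y,t)$ up to $t=0$, with Taylor series $\sum_{j,k\geq0}y^jt^kL_{-1-j}{\mc Z}_k$. Set $y=t$ and use \eqref{eq:wardY}. The coefficient of $t^{\alpha_++k}$ in $t^2\Delta_{2,1}^Y{\mc Z}=0$ reads
$$k(k+\nu){\mc Z}_k=\tau\sum_{j=1}^kL_{-j}{\mc Z}_{k-j},$$
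which is \eqref{eq:rec}. Lemma \ref{Lem:alg} gives $\Delta_{r+1,s}{\mc Z}_0=0$.
\end{proof}

If $r\tau-s<0$ and $r\geq2$, the two exponents exchange their roles. The same proof, with $\nu=s-r\tau$, then gives the statement with $r+1$ and $r-1$ interchanged. The irrationality of $\tau$ enters only through \eqref{eq:FF}. In particular, the existence, smoothness and weight of ${\mc Z}_0$ require neither this assumption nor the equation at $X$.

\begin{thebibliography}{99}

\bibitem{BPZ}
A.~A. Belavin, A.~M. Polyakov and A.~B. Zamolodchikov.
Infinite conformal symmetry in two-dimensional quantum field theory.
\emph{Nuclear Phys. B}, 241:333--380, 1984.

\bibitem{Cai}
G.~Cai.
Boundary four-point connectivities of conformal loop ensembles.
arXiv:2603.28161, 2026.

\bibitem{Dub_fus}
J.~Dub\'edat.
SLE and Virasoro representations: Fusion.
\emph{Comm. Math. Phys.}, 336:761--809, 2015. arXiv:1401.1167.

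\bibitem{Dub_loc}
J.~Dub\'edat.
SLE and Virasoro representations: Localization.
\emph{Comm. Math. Phys.}, 336:695--760, 2015. arXiv:1312.1562.

\bibitem{FeiFuc}
B.~L. Feigin and D.~B. Fuchs.
Verma modules over the Virasoro algebra.
In \emph{Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 230--245. Springer, 1984.

\bibitem{FloKle}
S.~M. Flores and P.~Kleban.
A solution space for a system of null-state partial differential equations, Parts 1 and 2.
arXiv:1212.2301 and arXiv:1404.0035.

\bibitem{FriKal}
R.~Friedrich and J.~Kalkkinen.
On conformal field theory and stochastic Loewner evolution.
\emph{Nuclear Phys. B}, 687:279--302, 2004.

\bibitem{Horm}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.}, 119:147--171, 1967.

\bibitem{Horm3}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators III}.
Springer, 1985.

\bibitem{IohKog}
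K.~Iohara and Y.~Koga.
\emph{Representation Theory of the Virasoro Algebra}.
Springer, 2011.

\bibitem{KLPR}
A.~Karrila, A.~Lafay, E.~Peltola and J.~Roussillon.
Planar UST branches and $c=-2$ degenerate boundary correlations.
arXiv:2410.09800, 2024.

\bibitem{Kohn}
J.~J. Kohn.
Pseudo-differential operators and hypoellipticity.
In \emph{Partial Differential Equations}, Proc. Sympos. Pure Math. 23, pages 61--69. Amer. Math. Soc., 1973.

\bibitem{Kond}
V.~A. Kondrat'ev.
Boundary value problems for elliptic equations in domains with conical or angular points.
\emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

\bibitem{Kont}
M.~L. Kontsevich.
The Virasoro algebra and Teichm\"uller spaces.
\emph{Funct. Anal. Appl.}, 21:156--157, 1987.

\bibitem{LPR}
A.~Lafay, E.~Peltola and J.~Roussillon.
Fused Specht polynomials and $c=1$ degenerate conformal blocks.
arXiv:2410.09798, 2024.

\bibitem{Mazzeo}
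R.~Mazzeo.
Elliptic theory of differential edge operators I.
\emph{Comm. Partial Differential Equations}, 16:1615--1664, 1991.

\bibitem{RothStein}
L.~P. Rothschild and E.~M. Stein.
Hypoelliptic differential operators and nilpotent groups.
\emph{Acta Math.}, 137:247--320, 1976.

\end{thebibliography}

\end{document}
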